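\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Aut{\operatorname{Aut}}
\def\Hilb{\operatorname{Hilb}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof of the rigidity of smooth Schubert varieties]{A short proof of the classification and rigidity of smooth Schubert varieties in the short root case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong and Kwon classified the non-linear smooth Schubert varieties of a rational homogeneous manifold associated to a short root, and proved that each is determined, up to translation, by its homology class. We give a short proof which does not use varieties of minimal rational tangents. The classification comes from Poincar\'e duality. Rigidity comes from restricting sections of the normal bundle to a single point or a single line.
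\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex simple group and $P$ the maximal parabolic subgroup attached to a simple root $\alpha_k$. We say that $S=G/P$ is of type $(G,\alpha_k)$, and we consider it in its minimal projective embedding. As usual, $(B_n,\alpha_n)$, $(C_n,\alpha_1)$ and $(G_2,\alpha_1)$ are regarded as homogeneous under their full automorphism groups, for which the marked root is long. The manifolds associated to a short root are then $(F_4,\alpha_3)$, $(F_4,\alpha_4)$ and the symplectic Grassmannians $(C_n,\alpha_k)$, $1<k<n$.

Call a Schubert variety $S_0\subset S$ \emph{rigid} if every subvariety of $S$ with the homology class of $S_0$ equals $gS_0$ for some $g\in G$, and so is induced by the action of $\Aut_0(S)$. Each subdiagram of the marked Dynkin diagram gives a homogeneous Schubert variety. Hong and Mok \cite{HM13} showed that these are rigid, apart from some linear spaces, and that there are no other smooth Schubert varieties when $\alpha_k$ is long. In $(C_n,\alpha_k)$ the only other non-linear smooth ones are Mihai's odd symplectic Grassmannians (\cite{Mi}, \cite{Ho15}), which are also rigid \cite{HM13}. Hong and Kwon settled the two remaining manifolds. The notation for horospherical varieties in their theorem is recalled in Section \ref{horospherical}.

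\begin{theorem}[Theorem 1.2 of \cite{HK}]\label{main}
Let $S$ be of type $(F_4,\alpha_3)$ or $(F_4,\alpha_4)$, and let $S_0\subset S$ be a non-linear smooth Schubert variety. Unless $S_0$ is the homogeneous submanifold associated to a subdiagram, $S$ is of type $(F_4,\alpha_3)$ and $S_0$ is one of the horospherical varieties
$$(C_2,\alpha_2,\alpha_1),\qquad (B_3,\alpha_2,\alpha_3).$$
In all cases $S_0$ is rigid.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{main}. The same argument applies to symplectic Grassmannians, so we also obtain the general statement without appealing to \cite{HM13} or \cite{Ho15}.

\begin{theorem}[Theorems 1.3 and 1.4 of \cite{HK}]\label{general}
Let $S$ be associated to a short root. Every non-linear smooth Schubert variety $S_0\subset S$ is rigid. It is associated to a subdiagram, or is one of the two horospherical varieties of Theorem \ref{main}, or is $(C_m,\alpha_{i+1},\alpha_i)\subset(C_n,\alpha_k)$ with $1\le i<m<n$ and $m-i=n-k$.
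\end{theorem}

The proof in \cite{HK} starts from explicit models of the varieties of minimal rational tangents. It classifies orbit closures in them, studies the deformations of these closures, and then applies a criterion of \cite{HM13} that rests on parallel transport along lines. For $(F_4,\alpha_4)$ it takes minimal rational tangents a second time and uses an embedding into an $E_6$-variety. Richmond and Slofstra \cite{RS} obtained the classification, though not the rigidity, as part of a combinatorial study of all finite types. The later rigidity theorems of \cite{HM20} and \cite{DL} build on \cite{HM13} and \cite{HK}.

We work directly with the extremal weight $\lambda$ that labels $S_0$. Poincar\'e duality forces $\lambda$ to have exactly one negative coordinate, equal to $-1$, and such weights are quickly listed. For rigidity we show that all sections of the normal bundle come from the Lie algebra of $G$. A highest weight section is determined by its restriction to one point or one line. Its leading terms at the two fixed points of the line have weights that are roots. Since root strings are unbroken, the weight of the section is itself a root. This leads to a numerical criterion, Proposition \ref{sections}, whose verification for Theorem \ref{main} consists of six inner products.

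Several ingredients are borrowed. The use of integral Poincar\'e duality together with Chevalley's formula follows Billey and Mitchell \cite[Section 6]{BM}, who applied it to affine Grassmannians. The reduction of rigidity to local deformations is due to Hong and Mok \cite[Proposition 2.2]{HM13}; we prove a Hilbert scheme version by a degeneration of the kind used by Brion \cite{Br}. Representation theory was applied to rigidity in Hermitian symmetric spaces, through Lie algebra cohomology, in \cite{Ho07} and \cite{RT}. Ding and Li \cite{DL} also report a privately communicated cohomological proof by Hong for Schubert varieties associated to subdiagrams, which we have not seen. To our knowledge Proposition \ref{sections} and its proof are new.

Section 2 contains the general arguments. Sections 3 and 4 apply them to $F_4$ and prove Theorem \ref{main}. Section 5 is needed only for Theorem \ref{general}.

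\section{Preliminaries}

\subsection{Schubert varieties}

Let $G$ be simply connected of type $F_4$ or $C_n$, with Borel subgroup $B$, maximal torus $T\subset B$, Weyl group $\mathcal W$, and simple roots $\alpha_i$ numbered as in \cite{Bo}. For a root $\beta$, let $E_\beta\in\mathfrak g$ be a root vector, $U_\beta$ the root subgroup and $s_\beta$ the reflection; put $s_i=s_{\alpha_i}$. Normalize the inner product so that short roots have length $1$, and write
$$\langle\lambda,\beta\rangle=2(\lambda,\beta)/(\beta,\beta),\qquad m_i=m_i(\lambda)=\langle\lambda,\alpha_i\rangle .$$
Roots have squared length $1$ or $2$, and distinct roots have inner product at most $1$. By the parallelogram law, if $\mu$, $\delta$ and $\mu\pm\delta$ are all roots, then $\mu$ and $\delta$ are short and orthogonal, and $\mu\pm\delta$ are long.

Let $V$ be the irreducible representation whose highest weight is the fundamental weight $\varpi=\varpi_k$, so that $S\subset\mathbb P(V)$. For $\lambda\in\mathcal W\varpi$ choose a nonzero vector $v_\lambda$ of weight $\lambda$, and put $x_\lambda=[v_\lambda]$ and $S(\lambda)=\overline{Bx_\lambda}$. We use the following standard facts (see \cite{BL}, \cite{BP}, \cite{Ch}).

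\begin{enumerate}
\item[(S1)] $U_\beta$ fixes $v_\lambda$ if $(\lambda,\beta)\ge0$. The weights of $T_{x_\lambda}S$ are the roots $\beta$ with $(\lambda,\beta)<0$, each with multiplicity one, and the positive ones are the weights of $T_{x_\lambda}S(\lambda)$. For such a positive $\beta$, the curve $\overline{U_\beta x_\lambda}\subset S(\lambda)$ passes through $x_{s_\beta\lambda}$ in the direction $E_{-\beta}$.
\item[(S2)] The stabilizer of $S(\lambda)$ is the parabolic subgroup $Q\supset B$ whose Levi subgroup $L\supset T$ has the simple roots $I=\{\alpha_i: m_i(\lambda)\le0\}$.
\item[(S3)] The Schubert varieties contained in $S(\lambda)$ give a basis of $H_*(S(\lambda),\mathbb Z)$. The class of a subvariety of $S$ is a nonzero combination of Schubert classes with nonnegative coefficients.
\item[(S4)] (Chevalley) Let $h$ be the hyperplane class. If $m_i(\lambda)<0$, then $S(s_i\lambda)$ is a divisor in $S(\lambda)$, and its coefficient in $h\cap[S(\lambda)]$ is $-m_i(\lambda)$.
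\end{enumerate}

We write $U_L$ and $U_L^-$ for the subgroups generated by the positive and by the negative root subgroups of $L$. The submanifold associated to a subdiagram $J$ is $S(\lambda)$, where $\lambda$ is the element of $\mathcal W_J\varpi$ with $m_i\le 0$ for all $\alpha_i\in J$. The group $L$ acts transitively on it, because $J\subset I$.

Call $\lambda$ \emph{admissible} if $m_j(\lambda)=-1$ for one index $j$ and $m_i(\lambda)\ge0$ for all $i\neq j$. In that case put $\lambda^+=s_j\lambda=\lambda+\alpha_j$.

\begin{lemma}[cf. Section 6 of \cite{BM}]\label{duality}
Let $S_0=S(\lambda)$ be smooth and let $1\le p\le\dim S_0$. Suppose that for each $i\le p$ there is just one Schubert variety of dimension $i$ in $S$, and that it is linear. (This always holds for $p=1$.) Then the first $p$ terms of the sequence $\lambda,\lambda^+,\lambda^{++},\dots$ are defined and admissible.
\end{lemma}

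\begin{proof}
For $i\le p$ the group $H_{2i}(S_0,\mathbb Z)$ is generated by a linear space, so $H^{2i}(S_0,\mathbb Z)=\mathbb Zh^i$. By Poincar\'e duality and (S3), $S_0$ contains a single Schubert variety $S_i$ of codimension $i$, and $h^i\cap[S_0]=[S_i]$. Thus $h\cap[S_{i-1}]=[S_i]$ for $1\le i\le p$. The weight of $S_{i-1}$ is not dominant, since $S_{i-1}$ is not a point. By (S4) it is admissible, and its successor is the weight of $S_i$.
\end{proof}

\subsection{Horospherical varieties}\label{horospherical}

Let $L_1$ be a simple group, and let $u_j,u_l$ be highest weight vectors of two distinct fundamental representations $V_j,V_l$. The horospherical variety $(L_1,\alpha_j,\alpha_l)$ is the closure of $L_1[u_j+u_l]$ in $\mathbb P(V_j\oplus V_l)$. This orbit is a $\mathbb C^\times$-bundle over the flag manifold of $L_1$ with marked roots $\alpha_j,\alpha_l$, which gives its dimension. The varieties of this form in Theorems \ref{main} and \ref{general} are smooth \cite{Pa}, although we shall not need this.

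Let $\lambda$ be admissible with $m_j(\lambda)=-1$. We call a positive root $\gamma$ a \emph{generating root} for $S(\lambda)$ if the following hold.
\begin{enumerate}
\item[(a)] $\langle\lambda,\gamma\rangle=-1$.
\item[(b)] The weight $\lambda'=\lambda+\gamma$ has $m_l(\lambda')=-1$ for one root $\alpha_l\in I$, $l\ne j$, and $m_i(\lambda')=0$ for all other $\alpha_i\in I$.
\item[(c)] $\alpha_j$ and $\alpha_l$ belong to a simple factor $L_1$ of $L$ of type $B$ or $C$, and $\dim S(\lambda)=\dim(L_1,\alpha_j,\alpha_l)$.
\end{enumerate}
Note that (b) gives $\langle\gamma,\alpha_j\rangle=1$.

\begin{lemma}\label{line}
If $\gamma$ is a generating root, then $S(\lambda)=(L_1,\alpha_j,\alpha_l)$. The line $C$ joining $x_\lambda$ and $x_{\lambda'}$ is fixed pointwise by $U_L^-$, and $U_LC$ is a dense subset of $S(\lambda)$.
\end{lemma}

\begin{proof}
By (a), $C=\overline{U_\gamma x_\lambda}\subset S(\lambda)$. By (b) and (S1), $U_L^-$ fixes $v_\lambda$ and $v_{\lambda'}$. As the Weyl group of $L_1$ contains $-1$, these are lowest weight vectors of copies of $V_j$ and $V_l$. Hence the closure of $L_1[v_\lambda+v_{\lambda'}]$ is $(L_1,\alpha_j,\alpha_l)$, and by (c) it is all of $S(\lambda)$. Finally $U_LC=U_LTU_L^-C$, and $U_LTU_L^-$ is dense in $L$.
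\end{proof}

\subsection{Sections of the normal bundle}

Let $S_0=S(\lambda)$ be smooth of positive dimension, so that $\lambda$ is admissible, say $m_j(\lambda)=-1$. Assume either that $L$ is transitive on $S_0$ or that $S_0$ has a generating root $\gamma$. In the transitive case put $C=\{x_\lambda\}$, and omit all references to $\gamma$ and $\lambda'$ below. In both cases $U_L^-$ fixes $C$ pointwise and $U_LC$ is dense in $S_0$.

Let $N$ be the normal bundle of $S_0$ in $S$. By (S1) the weights of $N_{x_\lambda}$ are the negative roots $\nu$ with $(\lambda,\nu)<0$. We call them \emph{normal} roots. None of them is a root of $L$.

Call a root $\mu$ \emph{critical} if it is not a root of $L$, if $(\mu,\alpha)\ge0$ for all $\alpha\in I$, and if $\mu+\delta$ and $\mu-\delta$ are both negative roots for some $\delta\in I\cup\{\gamma\}$. Critical roots are negative and short. Consider the condition
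\begin{equation}\tag{R}
(\lambda,\mu)\le-1\quad\text{for every critical root }\mu .
\end{equation}

\begin{proposition}\label{sections}
If {\rm(R)} holds, then the map $\rho:\mathfrak g/\mathfrak q\to H^0(S_0,N)$ given by restricting vector fields is an isomorphism.
\end{proposition}

\begin{proof}
The map $\rho$ is $L$-equivariant, and it is injective because $Q$ is the stabilizer of $S_0$. Let $H_\mu$ be the space of $U_L$-invariant sections of weight $\mu$, and suppose that $H_\mu\neq0$. Then $(\mu,\alpha)\ge0$ for $\alpha\in I$. By complete reducibility it suffices to prove that $\mu$ is a root and $H_\mu=\mathbb C\rho(E_\mu)$.

\smallskip\noindent
\emph{Step 1: $\mu$ is a root.}
Let $0\ne\sigma\in H_\mu$. Since $U_LC$ is dense, $\sigma|_C\ne0$. Let $r$ and $r'$ be its orders of vanishing at $x_\lambda$ and $x_{\lambda'}$; in the transitive case $r=0$. The tangent lines of $C$ at these points have weights $\gamma$ and $-\gamma$. So the leading coefficients of $\sigma|_C$ are nonzero vectors of $N_{x_\lambda}$ and $N_{x_{\lambda'}}$ of weights
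$$\nu=\mu+r\gamma\qquad\text{and}\qquad\mu-r'\gamma .$$
Both are roots, since $N$ is a quotient of $TS|_{S_0}$. Moreover $\nu$ is normal, so $\nu\neq\pm\gamma$. Root strings are unbroken, and therefore
\begin{equation}\label{string}
\mu+t\gamma\ \text{ is a negative root, and not a root of $L$, for }-r'\le t\le r .
\end{equation}

\smallskip\noindent
\emph{Step 2: if $\alpha\in I$ and $t>\langle\mu,\alpha\rangle$, then $\nu-t\alpha$ is not a normal root.}
We have $E_{-\alpha}^t\sigma=0$, because $\sigma$ is a highest weight vector. As $U_{-\alpha}$ fixes $C$ pointwise, $E_{-\alpha}$ acts $\mathcal O_C$-linearly on $N|_C$. So $E_{-\alpha}^t$ kills the leading coefficient of $\sigma|_C$ at $x_\lambda$, which up to a scalar is the image of $E_\nu$ under $\mathfrak g\to N_{x_\lambda}$. If $\nu-t\alpha$ were a normal root, then $(\operatorname{ad}E_{-\alpha})^tE_\nu$ would be a nonzero multiple of $E_{\nu-t\alpha}$, and its image in $N_{x_\lambda}$ would not vanish.

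\smallskip\noindent
\emph{Step 3: if $\mu$ is critical, then $r=0$.}
Suppose that $r\ge1$. Then $s_j\nu=\nu-t\alpha_j$ with $t=\langle\mu,\alpha_j\rangle+r>\langle\mu,\alpha_j\rangle$. This root is negative. Using (R), $(\lambda,\gamma)<0$ and $(\alpha_j,\nu)\le1$, we get
$$(\lambda,s_j\nu)=(\lambda+\alpha_j,\nu)=(\lambda,\mu)+r(\lambda,\gamma)+(\alpha_j,\nu)<0 .$$
So $s_j\nu$ is normal, contrary to Step 2.

\smallskip\noindent
\emph{Step 4: $\dim H_\mu=1$.}
The weight spaces of $N_{x_\lambda}$ and $N_{x_{\lambda'}}$ are one-dimensional. So if $\dim H_\mu\ge2$, then some nonzero element of $H_\mu$ has $r\ge1$. This is impossible in the transitive case. In the other case some nonzero element also has $r'\ge1$. Applying \eqref{string} to these two sections shows that $\mu\pm\gamma$ are negative roots. Thus $\mu$ is critical, and the first section contradicts Step 3.

\smallskip\noindent
\emph{Step 5: $E_\mu$ is $U_L$-invariant.}
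Otherwise $\mu+\alpha$ is a root for some $\alpha\in I$. Since $(\mu,\alpha)\ge0$, so is $\mu-\alpha$. Both are negative, because $\mu$ is negative and not a root of $L$. Hence $\mu$ is critical, and $\alpha$ is short and orthogonal to $\mu$. Step 3 gives $\nu=\mu$. By (R) and admissibility, $(\lambda,\mu-\alpha)\le-1+\frac12<0$. So $\nu-\alpha$ is normal, contrary to Step 2 with $t=1$.

\smallskip
By \eqref{string}, $E_\mu\notin\mathfrak q$. Steps 4 and 5 now show that $\rho(E_\mu)$ spans $H_\mu$.
\end{proof}

To pass to homology classes we use Hironaka's lemma \cite[Lemma III.9.12]{Ha}. Let $A$ be a local ring of an integral variety and let $t\in A$. The lemma states that if $tA$ has a single minimal prime $\mathfrak p$, if $tA_{\mathfrak p}=\mathfrak pA_{\mathfrak p}$, and if $A/\mathfrak p$ is normal, then $tA=\mathfrak p$.

\begin{proposition}[cf. Proposition 2.2 of \cite{HM13}]\label{rigid}
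If {\rm(R)} holds, then $S_0$ is rigid.
\end{proposition}

\begin{proof}
The tangent space of the Hilbert scheme $\Hilb(S)$ at the point $S_0$ is $H^0(S_0,N)$. By Proposition \ref{sections} it has the dimension of the $G$-orbit of that point. Hence this orbit is open in $\Hilb(S)$.

Let $Z\subset S$ be a subvariety with $[Z]=[S_0]$. It is irreducible by (S3). By Borel's fixed point theorem, the closure of its $B$-orbit in $\Hilb(S)$ contains a $B$-stable subscheme $Z_0$. Choose a flat family of subschemes of $S$ over a smooth connected curve, with one fiber $Z_0$ and all other fibers $B$-translates of $Z$. Its total space is integral, so $Z_0$ has pure dimension. The cycle of $Z_0$ is a sum of Schubert varieties and has class $[S_0]$, so it equals $S_0$ by (S3). Thus $Z_0$ is generically reduced and its support is the smooth variety $S_0$. Hironaka's lemma, applied to a local parameter of the curve, gives $Z_0=S_0$ as schemes. The $B$-orbit of $Z$ therefore meets the open $G$-orbit of $S_0$.
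\end{proof}

\section{$(F_4,\alpha_3)$-case}

The short roots of $F_4$ are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the long roots are $\pm e_i\pm e_l$, $i\neq l$. A root is positive if its first nonzero coordinate is positive. The simple roots are
$$\alpha_1=e_2-e_3,\quad\alpha_2=e_3-e_4,\quad\alpha_3=e_4,\quad\alpha_4=\tfrac12(1,-1,-1,-1).$$
For $\lambda=(a,b,c,d)$ we thus have
$$(m_1,m_2,m_3,m_4)=(b-c,\ c-d,\ 2d,\ a-b-c-d).$$
In this section $\varpi=\frac12(3,1,1,1)$. Each $\lambda\in\mathcal W\varpi$ is a weight of squared length $3$. Up to order and signs it is therefore $(1,1,1,0)$ or $\frac12(3,1,1,1)$.

\begin{proposition}\label{class3}
Every non-linear smooth Schubert variety $S(\lambda)\ne S$ of $S=(F_4,\alpha_3)$ occurs in the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
\lambda&(m_1,m_2,m_3,m_4)&I&S(\lambda)\\
\hline
\frac12(3,-1,-1,-1)&(0,0,-1,3)&\alpha_1,\alpha_2,\alpha_3&(B_3,\alpha_3)\\
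\frac12(1,3,-1,-1)&(2,0,-1,0)&\alpha_2,\alpha_3,\alpha_4&(C_3,\alpha_2)\\
(1,1,-1,0)&(2,-1,0,1)&\alpha_2,\alpha_3&(C_2,\alpha_2,\alpha_1)\\
(1,-1,-1,0)&(0,-1,0,3)&\alpha_1,\alpha_2,\alpha_3&(B_3,\alpha_2,\alpha_3)\\
\hline
\end{array}
$$
The first two are associated to the subdiagram $I$, and the last two have a generating root.
\end{proposition}

\begin{proof}
By Lemma \ref{duality}, $\lambda=(a,b,c,d)$ is admissible. In particular, any sum of distinct $m_i$ is at least $-1$.

\smallskip\noindent
{\bf Case 1:} $a=\frac32$. These eight weights form the orbit of $\varpi$ under $\langle s_1,s_2,s_3\rangle$. So $S(\lambda)$ lies in $(B_3,\alpha_3)$, which is a smooth quadric $\mathbb Q^6\subset\mathbb P^7$. The group $B$ acts on it through a subgroup of a Borel subgroup of $\Aut_0(\mathbb Q^6)$. Both groups have eight orbits, so their orbits coincide (this counting argument appears in \cite[Section 1]{HM20}). The Schubert varieties of a quadric are linear spaces, singular quadric cones, and the quadric itself. This leaves the first row.

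\smallskip\noindent
{\bf Case 2:} $a\le1$ and $d>0$. The sums $m_2$, $m_1+m_2$, $m_2+m_4$ and $m_1+m_2+m_4$ show that $b$ and $c$ both lie in the interval $[d-1,\,a+1-2d]$. If $d\ge1$, then $b=c=0$. If $d=\frac12$, then all four entries are $\pm\frac12$. Neither is possible.

\smallskip\noindent
{\bf Case 3:} $a\le1$ and $d<0$. Here $m_3=-1$, so $d=-\frac12$, $b\ge c\ge-\frac12$ and $a\ge b+c-\frac12$. The entry of absolute value $\frac32$ is either $a=-\frac32$ or $b=\frac32$. In the first case $\lambda=-\varpi$ and $S(\lambda)=S$. In the second,
$$\lambda=\tfrac12(1,3,-1,-1)=s_\beta\varpi,\qquad\text{where }\beta=\alpha_2+2\alpha_3+\alpha_4=\tfrac12(1,-1,1,1).$$
Since $m_2,m_3,m_4\le0$, this is the weight associated to the subdiagram $\{\alpha_2,\alpha_3,\alpha_4\}$, which gives the second row.

\smallskip\noindent
{\bf Case 4:} $d=0$. Now $a,b,c\in\{\pm1\}$. The numbers $a-b=m_2+m_4$ and $b-c=m_1$ are even and at least $-1$, so $a\ge b\ge c$. There are four such weights.

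The weight $(1,1,1,0)=s_4s_3\varpi$ gives the plane associated to $\{\alpha_3,\alpha_4\}$.

For $\lambda=(1,1,-1,0)$ take $\gamma=\frac12(1,-1,1,-1)$. Then $\lambda'=\frac12(3,1,-1,-1)$ has $m_2=0$ and $m_3=-1$. The weights of $T_{x_\lambda}S(\lambda)$ are
$$e_3,\quad e_3\pm e_4,\quad\tfrac12(1,-1,1,\pm1).$$
So $\dim S(\lambda)=5=\dim(C_2,\alpha_2,\alpha_1)$, and $\gamma$ is a generating root. Lemma \ref{line} gives the third row; the roots $\alpha_2,\alpha_3$ of $F_4$ are numbered $\alpha_2,\alpha_1$ in $C_2$.

For $\lambda=(1,-1,-1,0)$ take $\gamma=\frac12(1,1,1,-1)$. Then $\lambda'=\frac12(3,-1,-1,-1)$ has $m_1=m_2=0$ and $m_3=-1$. The weights of $T_{x_\lambda}S(\lambda)$ are
$$e_2,\quad e_3,\quad e_2+e_3,\quad e_2\pm e_4,\quad e_3\pm e_4,\quad\tfrac12(1,1,1,\pm1).$$
So $\dim S(\lambda)=9=\dim(B_3,\alpha_2,\alpha_3)$, and again $\gamma$ is a generating root. This gives the fourth row.

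For $\lambda=(-1,-1,-1,0)$ we use the $B$-module structure of the Zariski tangent space at $x_\varpi$, as in \cite{Po}. Apply (S1) first to $\beta=\frac12(1,-1,1,1)$ and then to $e_3$. It shows that $S(\lambda)$ contains the fixed points of weights $\frac12(-1,-3,-1,1)$ and $\frac12(-1,-3,1,1)=s_\theta\varpi$, where $\theta=e_1+e_2$ is the highest root. By (S1) once more, $T_{x_\varpi}S(\lambda)$ contains the image of $E_{-\theta}$. This vector generates $\mathfrak g$ as a $B$-module, so $T_{x_\varpi}S(\lambda)=T_{x_\varpi}S$. As $S(\lambda)\ne S$, it is singular.
\end{proof}

\begin{proposition}\label{rigid3}
The four varieties of Proposition \ref{class3} are rigid.
\end{proposition}

\begin{proof}
By Proposition \ref{rigid} it is enough to check (R). In each row $\alpha_2,\alpha_3\in I$. The short negative roots having nonnegative inner product with $\alpha_2$ and $\alpha_3$ are
$$-e_1,\quad -e_2,\quad\tfrac12(-1,-1,1,1),\quad-\alpha_4 .$$
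The last is not critical, since $-\alpha_4+\delta$ is never a negative root for a positive root $\delta$. In the third row, the other three have inner products $-1$, $-1$, $-\frac32$ with $\lambda$. In the first and fourth rows, the condition $(\mu,\alpha_1)\ge0$ leaves only $\mu=-e_1$, and $(\lambda,\mu)$ is $-\frac32$ and $-1$ respectively. In the second row, the condition $(\mu,\alpha_4)\ge0$ leaves only $\mu=-e_2$, and $(\lambda,\mu)=-\frac32$.
\end{proof}

\noindent{\bf Remark.} For the linear space $\mathbb P^3$ associated to $\{\alpha_2,\alpha_3\}$ we have $\lambda=\frac12(3,1,-1,-1)$, and (R) fails at $\mu=-e_2$. This space is one of the exceptions in \cite[Theorem 1.1]{HM13}.

\section{$(F_4,\alpha_4)$-case}

Here $\varpi=e_1$, and $\mathcal W\varpi$ is the set of the $24$ short roots. These are also the nonzero weights of $V$, each with multiplicity one. Write $n_1n_2n_3n_4$ for $\sum n_i\alpha_i$, and draw an arrow $\lambda\to s_i\lambda$ whenever $m_i(\lambda)<0$. The positive short roots form the diagram
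$$
\begin{array}{ccccccccccccc}
&&0010&\to&0110&\to&1110\\
&&\downarrow&&\downarrow&&\downarrow\\
0001&\to&0011&\to&0111&\to&1111\\
&&&&\downarrow&&\downarrow\\
&&&&0121&\to&1121&\to&1221&\to&1231&\to&1232.
\end{array}
$$
The diagram of negative short roots is obtained by changing signs and reversing arrows. The only other arrows are $-\alpha_i\to\alpha_i$ for $i=3,4$, where $m_i=-2$. By (S4), $\dim S(\lambda)$ is the length of any path from $\lambda$ to $\varpi=1232$.

\begin{proposition}\label{class4}
In $S=(F_4,\alpha_4)$, the only non-linear smooth Schubert variety is $S$.
\end{proposition}

\begin{proof}
Let $\lambda$ be $1110$, $1111$, or one of the five roots in the bottom row. There is a unique path from $\lambda$ to $\varpi$, and its vertices are all the weights of $V$ that are $\ge\lambda$ coefficientwise. The orbit $Bv_\lambda$ lies in the sum of these weight spaces. So $S(\lambda)$ is contained in a linear space of its own dimension, and is linear.

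The other $17$ roots give varieties of dimension at least $5$. If one of these is smooth, Lemma \ref{duality} applies with $p=3$, so $\lambda$, $\lambda^+$ and $\lambda^{++}$ are admissible. Nine of the $17$ roots are not admissible. They are $-0010$, $-0001$ and the seven with two outgoing arrows,
$$0010,\quad0110,\quad0111,\quad-0011,\quad-0111,\quad-1111,\quad-1121 .$$
Seven more reach one of these nine within two steps:
\begin{gather*}
0001\to0011\to0111,\qquad-1110\to-0110\to-0010,\\
-0121\to-0111,\qquad-1231\to-1221\to-1121 .
\end{gather*}
Only $\lambda=-1232$ remains, and then $S(\lambda)=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $S$ itself is associated to the whole diagram and is trivially rigid. All other non-linear smooth Schubert varieties are listed by Propositions \ref{class3} and \ref{class4}, and they are rigid by Proposition \ref{rigid3}.
\end{proof}

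\section{$(C_n,\alpha_k)$-case}

Let $S$ be the variety of isotropic $k$-subspaces of a symplectic space $(\mathbb C^{2n},\omega)$, $1<k<n$. Take a basis of weights $e_1,\dots,e_n,-e_n,\dots,-e_1$, and let $F_i$ be the span of its first $i$ vectors. In our normalization $(e_i,e_i)=\frac12$. The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=2e_n$. The orbit $\mathcal W\varpi$ consists of the vectors $\lambda\in\{0,\pm1\}^n$ with $k$ nonzero entries, and $m_i=\lambda_i-\lambda_{i+1}$, where $\lambda_{n+1}=0$. Recall from \cite{BL} that $S(\lambda)$ consists of the subspaces $W\in S$ with $\dim(W\cap F_i)\ge\dim(x_\lambda\cap F_i)$ for all $i$.

\begin{proof}[Proof of Theorem \ref{general}]
By Theorem \ref{main} we may assume that $S=(C_n,\alpha_k)$. Let $S_0=S(\lambda)$. By Lemma \ref{duality} the sequence $\lambda_1,\dots,\lambda_{n+1}$ has exactly one ascent, of size one. With exponents denoting repetition, there are two possibilities:
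\begin{enumerate}
\item[(i)] $\lambda=(1^a,0^b,1^c,0^d)$ with $b,c\ge1$, and $S_0=\{W\in S:F_a\subset W\subset F_{a+b+c}\}$;
\item[(ii)] $\lambda=(1^a,0^b,(-1)^c,0^d)$ with $c\ge1$, and $S_0=\{W\in S:F_a\subset W\subset F_{a+b}^\perp\}$.
\end{enumerate}
Since $S_0$ is not linear, $c\ge2$. In case (i), and in case (ii) with $b=0$, the variety $S_0$ is a Grassmannian or a symplectic Grassmannian associated to a subdiagram.

In case (ii), the form $\omega$ on $H=F_{a+b}^\perp/F_a$ has a kernel $K$ of dimension $b$. It defines a section of $\wedge^2\mathcal U^*$ on $Gr(c,H)$ with zero set $S_0$, where $\mathcal U$ is the tautological bundle. At a zero $W$, the differential of this section has cokernel $\wedge^2(W\cap K)^*$, which vanishes at $x_\lambda$. So the zero scheme is an irreducible local complete intersection of the expected dimension. It is generically reduced, hence reduced. Smoothness of $S_0$ now forces the cokernel to vanish everywhere. At $W=F_k/F_a$ we have $\dim(W\cap K)=\min(b,c)$, so $b\le1$.

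Suppose that $b=1$ in case (ii). Put $m=n-a-1$ and $\gamma=e_{a+1}+e_{k+1}$, so that $\lambda'=(1^{a+1},(-1)^{c-1},0^{d+1})$. Conditions (a) and (b) of Section \ref{horospherical} hold with $j=k+1$ and $l=k$. These are the $c$-th and $(c-1)$-th simple roots of the factor $C_m$ of $L$, and
$$\dim S_0=c(2m+1-c)-\tbinom c2=\dim(C_m,\alpha_c,\alpha_{c-1}).$$
Thus $\gamma$ is a generating root, and $S_0=(C_m,\alpha_c,\alpha_{c-1})$ by Lemma \ref{line}. As $m-(c-1)=n-k$, the classification follows.

It remains to check (R). Let $\mu$ be critical. The roots $\mu\pm\delta$ are long and negative, so $\delta$ has the form $e_i-e_{i'}$ and $\mu=-e_i-e_{i'}$. Hence $\delta\ne\gamma$, and we have $\delta=\alpha_i\in I$ and $\mu=-e_i-e_{i+1}$ for some $i<n$. Since $(\mu,\alpha_{i+1})<0$, the root $\alpha_{i+1}$ is not in $I$. Therefore $\lambda_i\le\lambda_{i+1}$ and $\lambda_{i+1}>\lambda_{i+2}$. In case (i) with $c\ge2$, and in case (ii) with $b\le1$, this forces $\lambda_i=\lambda_{i+1}=1$. So $(\lambda,\mu)=-1$, and $S_0$ is rigid by Proposition \ref{rigid}.
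\end{proof}

\end{document}
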